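\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A bounded Torelli theorem for isogeny factors]{A bounded Torelli theorem for the isogeny factors of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli of a complex curve of gonality $k$ are algebraic over the moduli of fewer than $16k^3$ simple isogeny factors of its Jacobian. More generally, any collection of isogeny factors is controlled in this sense by fewer than $16k^3$ of its members. The bound depends neither on the genus nor on the dimensions of the factors. Consequently, on any family of $k$-gonal curves the generic rank of a Prym map is attained on a bounded number of factors of the Prym variety. For hyperelliptic curves we obtain the optimal bound $3$, which is attained by the non-isotropic Klein coverings of genus $2$ curves.
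\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem a curve is determined by its polarised Jacobian. The Prym--Torelli problem asks how much of the Jacobian is really needed. It is usually posed for the Prym variety of a covering of a fixed type, and it has been solved for many types, see for instance \cite{NO,BO2,BS}. Prym varieties tend to split further \cite{LR}, so one can also ask how the moduli are distributed among the pieces.

The Klein coverings studied by Bor\'owka and Ortega \cite{BO} are a model for this question. A non-isotropic Klein covering of a genus $2$ curve is a hyperelliptic curve of genus $5$. Its Prym variety is isogenous to a product of three elliptic curves. Together these carry the three moduli of the covering, and none of them can be omitted.

We consider the question for arbitrary curves and arbitrary decompositions, with no group action or covering given. For a complex abelian variety or curve $A$, let $K(A)\subset\CC$ be the smallest algebraically closed field over which it can be defined. We call abelian varieties $A_1,\dots,A_n$ \emph{irredundant} if
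\[
K(A_j)\not\subset K\Big(\prod_{i\neq j}A_i\Big)\qquad\text{for every } j .
\]
In other words, the moduli of no $A_j$ are algebraic over those of the others. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective curve with a map of degree $k\geq2$ to $\PP^1$, and let $A_1,\dots,A_n$ be irredundant isogeny factors of $JX$, of any dimensions. Then
\[
n<N(k):=8(2k-3)(k-1)^2 .
\]
If $k=2$, then $n\leq3$, and this is optimal.
\end{thm}

\begin{cor}\label{torelli}
The Jacobian of $X$ has fewer than $N(k)$ simple isogeny factors whose product $A$ satisfies $K(A)=K(X)$.
\end{cor}

Thus, in any family of $k$-gonal curves, a bounded number of simple factors determine the general member up to finitely many choices. The total number of simple factors is unbounded already for hyperelliptic curves. The dependence on $k$ cannot be removed (Remark \ref{lower}), although we do not expect the cubic bound to be sharp.

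The closest earlier result is due to Im, Larsen and Zhan \cite{ILZ}. They proved that a very general product of seven or more elliptic curves is not generated by a hyperelliptic curve. It is related to the work of Pirola, Alzati--Pirola, Voisin and Martin on the gonality of curves on very general abelian varieties \cite{P,AP,V,Ma}. From these papers we borrow the use of traces of holomorphic forms and the idea of moving one factor while fixing the others. Their bounds come from excluding families of rationally equivalent zero-cycles, which is impossible in our situation (Remark \ref{cycles}). Note also that irredundant factors of dimension at least two need not have independent moduli.

The proof goes as follows. The fibres of $X\to\PP^1$ trace out a rational curve in a symmetric product of each factor. We show that such curves sweep out at most $2k-3$ dimensions. If $n$ is large, this produces a uniruled variety which is a compositum of many coverings of one base, each with a branch divisor that can be moved while the other coverings stay fixed. Each moving branch divisor gives a nef divisor, by way of the moduli space of pointed curves. Bend-and-break then yields curves of very small degree for these divisors, and the Schwarz lemma shows that such curves do not exist.

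Section 2 contains the preliminaries and the bound $2k-3$. Section 3 treats hyperelliptic curves, where the Hurwitz formula suffices, and Section 4 treats arbitrary gonality. In Section 5 we give the consequences for Prym maps and some examples.

\section{Preliminaries}

\subsection{Fields of definition}
All fields of definition are algebraically closed subfields of $\CC$, unless they are written as function fields. The field $K(A)$ is the algebraic closure of the field of moduli of $A$, for any polarisation. It is an isogeny invariant, and $K(A\times B)$ is the algebraic closure of $K(A)K(B)$. By Torelli's theorem, $K(JX)=K(X)$.

Suppose that an ambient variety is defined over the intersection of some fields. A closed subset defined over each of them is then defined over the intersection. We also use the following standard facts.

\begin{lem}\label{descent}
Let $V$ be a normal variety defined over $H$.
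\begin{enumerate}
\item If $V$ has a non-constant rational map to a simple abelian variety $A$, then $K(A)\subset H$.
\item A finite covering of $V$ by a normal variety is defined over $H$ if its branch divisor is.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $A$ is a quotient of the Albanese variety of a smooth projective model of $V$. Part (2) follows from the invariance of the \'etale fundamental group under extension of algebraically closed fields of characteristic zero.
\end{proof}

\subsection{Rational curves and the cotangent line}\label{tools}
Let $W$ be a smooth projective variety of dimension $d$, defined over $K$. A non-constant map $\ell:\PP^1_\CC\to W$ whose image lies in no proper closed subset defined over $K$ is free. Hence $-K_W\cdot\ell\geq2$, and the general deformation of $\ell$ passes through a general point and avoids a given subset of codimension two \cite[II.3.7, II.3.10, II.3.11]{K}.

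\begin{thm}[Miyaoka--Mori {\cite{MM}, \cite[II.5.8]{K}}]\label{mm}
Let $\Psi$ be a nef $\QQ$-divisor on $W$ and let $\ell$ be a curve with $K_W\cdot\ell<0$. Through every point of $\ell$ there is a rational curve $C$ with
\[
\Psi\cdot C\leq 2d\,\frac{\Psi\cdot\ell}{-K_W\cdot\ell}.
\]
\end{thm}

For $\gamma\geq2$, let $\psi$ be the cotangent $\QQ$-line bundle on $\Mb_{\gamma,1}$. It is nef \cite[Ch.~XIV]{ACG}. Fix a continuous metric $\|\cdot\|$ on it. Over $M_{\gamma,1}$ it also carries the norm $|\cdot|$ given by the hyperbolic metric of the curve. The ratio $|\cdot|/\|\cdot\|$ is bounded below by a positive constant. It grows at most logarithmically along a holomorphic disc that meets the boundary only at its centre. Both facts follow from the description of the hyperbolic metric on a collar \cite{W}.

\subsection{The generic fibre of a pencil}
Let $\pi:X\to\PP^1$ have degree $k\geq2$ and let $s$ be a coordinate on $\PP^1$. Denote by $x_1,\dots,x_k\in X(\overline{\CC(s)})$ the points over the generic point. The monodromy group $G$ permutes them transitively.

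A map $f:X\to A$ to an abelian variety is \emph{normalised} if its values on each fibre of $\pi$ add up to zero. This can always be arranged by a translation.

\begin{prop}\label{sweep}
Let $A$ be defined over $H$, let $f:X\to A$ be non-constant and normalised, and put $y=(f(x_1),\dots,f(x_k))$. Then
\[
\trdeg_H H(y)\leq 2k-3 .
\]
\end{prop}

For $k=2$ this says that $f(X)$ is defined over $H$, which is Pirola's rigidity theorem \cite{P}. For abelian surfaces the bound is in \cite{Ma}. The linear algebra below is close to that of \cite{BP}.

\begin{proof}
Spread out $(X,\pi,f)$ to a family $\mathcal X\to\PP^1\times B$ with a map to $A$, where $B$ is smooth over $H$. Near a general point of $\PP^1\times B$ the sheets give $k$ holomorphic maps $u_a$ to $A$. Let $V$ be the Lie algebra of $A$ and let $T=\CC v\oplus T_B$ be the tangent space at that point, where $v=\partial/\partial s$. Put $p_a=du_a:T\to V$ and $v_a=p_a(v)\neq0$. We have to bound the rank of $(p_1,\dots,p_k)$.

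Let $m=\dim T$. Let $G_a\subset V\oplus T_B$ be the image of $T$ under the injective map $(p_a,\mathrm{pr})$, and let $\gamma_a\in\bigwedge^m G_a$ be the image of a fixed generator of $\bigwedge^mT$. The $m$-th exterior power of the differential of $\mathcal X\to A\times B$ restricts on a fibre to a holomorphic $1$-form with values in $\bigwedge^m(V\oplus T_B)$. Its trace to $\PP^1$ vanishes, so $\sum_a\gamma_a=0$.

For a non-empty set $C\subset\{1,\dots,k\}$ put
\[
N_C=\bigcap_{a\in C}G_a,\qquad \varphi(C)=\dim N_C+|C|.
\]
Suppose that $C$ maximises $\varphi$. Then $\dim N_C-\dim N_{C\cup C'}\geq|C'|$ for all $C'$ disjoint from $C$. By Rado's theorem on independent transversals \cite{R}, there are linear forms $\lambda_b$, for $b\notin C$, such that $\lambda_b$ vanishes on $G_b$ and the restrictions to $N_C$ are independent. Contraction with $\bigwedge\lambda_b$ kills the $\gamma_b$ with $b\notin C$. It is injective on multivectors divisible by $\det N_C$. Therefore
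\[
\sum_{a\in C}\gamma_a=0,\qquad\text{and hence}\qquad\sum_{a\in C}v_a=0 .
\]
In particular a singleton does not maximise $\varphi$, so $\dim N_C\geq m+2-|C|$.

Take a maximiser $C$ of largest cardinality. If two maximisers meet, their union is a maximiser, because
\[
\varphi(C\cup C')+\varphi(C\cap C')\geq\varphi(C)+\varphi(C').
\]
So the translates of $C$ under monodromy form a partition. The map $\sum_{a\in C}u_a$ does not depend on $s$. By analytic continuation in $s$, it is the same for all translates of $C$. Since $f$ is normalised, its values are torsion points, and so $\sum_{a\in C}p_a=0$.

Let $\epsilon=\dim(N_C\cap V)$. It equals $1$ if the $v_a$ with $a\in C$ are all proportional, and $0$ otherwise. Let $T'\subset T$ be the preimage of the projection of $N_C$ to $T_B$. Its codimension is at most $|C|-3+\epsilon$. For $w\in T'$ there are $u\in V$ and scalars $c_a$ with
\[
p_a(w)=u+c_av_a\qquad(a\in C).
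\]
The relation $\sum_{a\in C}p_a=0$ determines $u$ linearly from the $c_a$. If $\epsilon=1$, some non-zero choice of the $c_a$ makes all $u+c_av_a$ vanish. So $(p_a)_{a\in C}$ has rank at most $|C|-\epsilon$ on $T'$, and at most $2|C|-3$ on $T$. Adding over the translates of $C$ finishes the proof.
\end{proof}

We now fix the notation for the proof of Theorem \ref{main}. Each $A_j$ has a simple factor which is not defined over $K(\prod_{i\neq j}A_i)$. These simple factors are again irredundant, so we may assume that all $A_i$ are simple. Choose non-constant normalised maps $f_i:X\to A_i$. For $I\subset\{1,\dots,n\}$ put
\[
A_I=\prod_{i\in I}A_i,\quad K_I=K(A_I),\quad f_I=(f_i)_{i\in I},\quad y_I=(f_I(x_1),\dots,f_I(x_k)).
\]

\section{Isogeny factors: Hyperelliptic case}

\begin{thm}\label{hyp}
If $k=2$, then $n\leq3$. Equality holds for the three elliptic factors of the Prym variety of a very general non-isotropic Klein covering of a genus $2$ curve.
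\end{thm}

\begin{proof}
A subcollection of an irredundant collection is irredundant, so suppose that $n=4$. Let $X_I$ be the normalisation of $f_I(X)$ and let $R_I$ be its quotient by $-1$. By Proposition \ref{sweep}, both curves are defined over $K_I$. The curve $X_{1j}$ is the normalisation of $X_1\times_{R_1}R_{1j}$.

For $j=2,3,4$, let $H_j=K(\prod_{i\neq j}A_i)$. The covering $R_{1j}\to R_1$ has a branch point $b_j$ which is not defined over $H_j$. Otherwise Lemma \ref{descent} would show that $X_{1j}$, and then $A_j$, is defined over $H_j$. For $l\neq j$ the covering $R_{1l}\to R_1$ is defined over $H_j$, so it is not branched at $b_j$. In particular the $b_j$ are distinct.

Let $d_j$ be the degree of $R_{1j}\to R_1$, numbered so that $d_2$ is the largest. The line $\PP^1=\pi(X)$ dominates all the $R_I$. Let $e$ be its degree over $R_1$. A ramification point of $R_{1j}$ over $b_j$ forces ramification of total degree at least $e/d_j$ in $\PP^1\to R_1$. For $j=3,4$, all of it belongs to the map $\PP^1\to R_{12}$. The Hurwitz formula gives
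\[
\frac{2e}{d_2}-2\geq\frac e{d_3}+\frac e{d_4}\geq\frac{2e}{d_2},
\]
which is absurd.

By \cite[Section 3]{BO}, a non-isotropic Klein covering is hyperelliptic. Its Prym variety is isogenous to the product of the elliptic curves branched at $0,1,\infty,t_i$, where $t_1,t_2,t_3$ are arbitrary distinct points of $\PP^1\setminus\{0,1,\infty\}$. These curves are irredundant when the $t_i$ are algebraically independent.
\end{proof}

\section{Isogeny factors: General case}

Put $\delta=2k-3$ and $\nu=2\delta^2+4\delta$. Throughout this section we assume, for a contradiction, that
\[
n\geq N(k)=\nu\delta+2\delta .
\]

\subsection{A tower of coverings}
For non-empty $I$, let $d(I)=\trdeg_{K_I}K_I(y_I)$. By Proposition \ref{sweep}, $1\leq d(I)\leq\delta$. Start with all indices and remove them one at a time, as long as this can be done so that $d(I)$ increases. After fewer than $\delta$ steps we reach a set $I$ with $d(I\setminus j)\leq d(I)$ for all $j\in I$.

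Put $K=K_I$, and let $e(L)=\trdeg_KK(y_L)$ for $L\subset I$. At most $\delta$ indices satisfy $e(I\setminus j)<e(I)$. Let $J$ be the set of the other indices of $I$, so that $|J|>\nu\delta$. For $j\in J$ we have
\[
d(I)=e(I\setminus j)\leq d(I\setminus j)\leq d(I).
\]
Hence the Zariski closure of $y_{I\setminus j}$ over $K$ is defined over $K_{I\setminus j}$.

Choose an algebraically closed field $H_j$ with $K_{I\setminus j}\subset H_j\subset K$ and $\trdeg_{H_j}K=1$. Then:
\begin{itemize}
\item $A_j$ is not defined over $H_j$;
\item for $L\subset I\setminus j$, the closure of $y_L$ over $K$ is defined over $H_j$.
\end{itemize}

Choose $T\subset J$ maximising $|T|-\nu e(T)$. The maximum is positive, so $T$ is not empty. Put $d=e(T)$. Then $1\leq d\leq\delta$ and
\begin{equation}\label{dense}
|T\setminus L|\geq\nu\,(d-e(L))\qquad\text{for all } L\subset T .
\end{equation}
Choose $T_0\subset T$ such that $e(T_0)=d$ and such that $f_{T_0}(x_a)=f_{T_0}(x_b)$ implies $f_T(x_a)=f_T(x_b)$. This can be done with $|T_0|\leq d+k-1\leq2\delta$. Put
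\[
U=T\setminus T_0,\qquad F=\bigcap_{j\in U}H_j .
\]

For $L\subset U$ consider the fields
\[
N_L=K(y_{T_0\cup L}),\qquad M_L=N_L^G\subset\CC(s).
\]
They are finite over $M_\emptyset$. By the choice of $T_0$, an element of $G$ that acts trivially on $N_\emptyset$ acts trivially on $N_U$. Therefore $N_L=N_\emptyset\otimes_{M_\emptyset}M_L$, and $M_L$ is the compositum of the $M_j$ with $j\in L$.

Let $Z$ be a smooth projective model of $M_\emptyset$, defined over $F$. Let $Y$ and $Z_L$ be its normalisations in $N_\emptyset$ and $M_L$. The covering $Y\to Z$ is defined over $F$, and $Z_L\to Z$ is defined over the intersection of the $H_j$ with $j\in U\setminus L$.

The inclusion $M_U\subset\CC(s)$ defines a rational curve $\ell$ on every projective $K$-model of every $Z_L$. It is non-constant because the $f_i$ are, and it lies in no proper closed subset defined over $K$.

\subsection{The moving branch divisors}
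Let $\mathcal P\subset\PP^1$ be the finite set of points that $\ell$ sends to the branch locus of $Z_U\to Z$. For $p\in\mathcal P$, the valuation $\ord_p$ is divisorial on a finitely generated extension of $F(Z)$. Its restriction to $F(Z)$ is therefore trivial or divisorial.

After blowing up $Z$ over $F$, we may thus assume the following. For each $p\in\mathcal P$, the closure of $\ell(p)$ over $F$ is either $Z$ or a prime divisor, and the union $\partial$ of these divisors has simple normal crossings. We keep the notation $Y$ and $Z_L$ for the new normalisations. For $p\notin\mathcal P$, the coverings $Z_L\to Z$ are still \'etale over $\ell(p)$.

For $j\in U$, let $\Delta_j$ be the union of those components of the branch divisor of $Z_j\to Z$ that are not defined over $F$. It is defined over $H_l$ for all $l\neq j$. For $p\in\PP^1$ put
\[
U(p)=\{j\in U:\ \ell(p)\in\Delta_j\}.
\]

\begin{lem}\label{few}
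We have $|U(p)|\leq d$. If $L\cap U(p)=\emptyset$, then at every point over $\ell(p)$ the variety $Z_L$ is smooth. There the map to $Z$ is either \'etale, or a cyclic covering branched along the locally smooth divisor $\partial$.
\end{lem}

\begin{proof}
We may assume that $p\in\mathcal P$. Let $Q\subset U(p)$ be non-empty, and let $V$ be a component of $\bigcap_{j\in Q}\Delta_j$ through $\ell(p)$ of largest dimension. It is defined over $H_l$ for $l\notin Q$.

Suppose that omitting any single index from $Q$ leaves the dimension of the intersection at $\ell(p)$ unchanged. Then $V$ is a component of each of these larger intersections. So it is defined over every $H_j$, and hence over $F$. It then contains the closure of $\ell(p)$ over $F$, which contradicts the definition of $\Delta_j$. Thus we can remove the indices of $U(p)$ one at a time so that the local dimension increases at each step. This gives $|U(p)|\leq d$.

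For the second claim, note that the only prime divisor over $F$ that can contain $\ell(p)$ is its closure. By purity, the branch locus of $Z_L$ near $\ell(p)$ is empty or equal to this divisor.
\end{proof}

By a \emph{model} of $Z_L$ we now mean a projective resolution $W_L\to Z_L$ over $K$ on which the reduced preimage $\partial_L$ of $\partial$ has simple normal crossings. We omit pull-backs from the notation. The logarithmic ramification divisor
\[
R_L=(K_{W_L}+\partial_L)-(K_Z+\partial)
\]
is effective, and $R_{L'}\geq R_L$ whenever $W_{L'}$ dominates $W_L$.

Fix models $W_j$, for $j\in U$, which do not change the \'etale locus of $Z_j\to Z$ or the points described in Lemma \ref{few}. Then $\ord_p\ell^*R_j=0$ unless $j\in U(p)$. Define
\[
w(p)=\max_{j\in U}\ord_p\ell^*R_j,\qquad w=\sum_pw(p),\qquad r_j=\sum_{p:\ j\in U(p)}w(p).
\]
By Lemma \ref{few},
\begin{equation}\label{weights}
R_j\cdot\ell\leq r_j,\qquad\sum_{j\in U}r_j\leq d\,w .
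\end{equation}

\begin{lem}\label{gain}
For every $S\subset U$ there is a model $W_S$, dominating the $W_j$ with $j\in S$, such that
\[
-K_{W_S}\cdot\ell\geq 2+w-\sum_{j\in S}r_j .
\]
\end{lem}

\begin{proof}
Choose $W_S$ isomorphic to $Z_S$ over the points $\ell(p)$ with $p\in\mathcal P$ and $U(p)\cap S=\emptyset$. Choose a model $W_U$ dominating $W_S$ and all the $W_j$. The ramification divisor of $W_U\to W_S$ is the effective divisor
\[
(R_U-R_S)+(\partial_S-\partial_U).
\]
Near a point $\ell(p)$ as above we have $R_S=0$. So this divisor is at least $R_U$ there, and its order at $p$ is at least $w(p)$. The other points $p$ contribute at most $\sum_{j\in S}r_j$ to $w$. The claim now follows from $-K_{W_U}\cdot\ell\geq2$.
\end{proof}

\subsection{A nef divisor attached to each covering}
Fix $j\in U$. Choose a smooth projective curve $B_j$ over $H_j$, of genus at least $2$, such that $H_j(B_j)\subset K$ and $W_j\to Z_j\to Z$ descends to $H_j(B_j)$. Let $b_j\in B_j(\CC)$ be the corresponding point, which is generic over $H_j$. Let $t$ be a local coordinate at $b_j$.

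The variety $Z_j$ is the fibre over $b_j$ of a finite covering
\[
\cZ_j\longrightarrow Z\times B_j,
\]
defined over $H_j$, with $\cZ_j$ normal. We call the fibres of $\cZ_j\to Z$ \emph{leaves}. For $z\in Z_j$ put
\[
h_j(z)=\sup|(t\circ\phi)'(0)|,
\]
where $\phi$ runs over the holomorphic maps from the unit disc to a leaf with $\phi(0)=z$.

By the Schwarz lemma on $B_j$, the function $h_j$ is bounded. Since $\cZ_j\to Z\times B_j$ is finite, the discs contained in leaves form a normal family. Hence $h_j$ is upper semicontinuous.

For general $z$ the leaf is smooth, and its component through $z$ has some genus $\gamma\geq2$. This gives a rational map $Z_j\dashrightarrow\Mb_{\gamma,1}$. Let $W$ be a smooth projective variety with a surjective generically finite morphism to $W_j$, on which this map becomes a morphism. The value of $dt$ on the leaf at $z$ is a non-zero rational section $s_j$ of the pull-back of $\psi$. Here and below we tacitly pass to a power of $\psi$ that is a line bundle, and rescale. The $\QQ$-divisor
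\[
\Psi_j=\operatorname{div}(s_j)
\]
on $W$ is nef.

\begin{lem}\label{nef}
We have $0\leq\Psi_j\leq R_j$. Moreover, there is a constant $c$ such that $\|s_j\|\leq c\,h_j$ at every point of $W$.
\end{lem}

\begin{proof}
On a dense Zariski open set, $h_j$ is the hyperbolic norm of $s_j$, up to a constant factor. So $\|s_j\|\leq c\,h_j$ there, by Section \ref{tools}. As $h_j$ is bounded, $\Psi_j$ is effective and $\|s_j\|$ is continuous. The inequality extends to all of $W$ because $h_j$ is upper semicontinuous.

Near $b_j$, the pair $(W_j,\partial_j)$ spreads out to a smooth family $\mathcal W$ with relative normal crossings, which maps to $\cZ_j$. Let $\rho$ be the logarithmic Jacobian determinant of $\mathcal W\to Z\times B_j$ near a point of $W_j$. It restricts to a local equation of $R_j$.

By Cramer's rule, the product of $\rho$ and the lift of $\partial/\partial t$ is a holomorphic vector field. Its flow gives discs of a fixed radius in the leaves, along which $t$ has derivative $\rho$. Therefore $h_j\geq c'|\rho|$ locally, for some $c'>0$. On discs transversal to a divisor of $W$ at a general point, $h_j$ and $\|s_j\|$ differ by at most a logarithmic factor. It follows that $\Psi_j\leq R_j$.
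\end{proof}

\subsection{A flag of ramification divisors}
We have no control over the denominators of the $\Psi_j$. The next proposition replaces integrality.

\begin{prop}\label{gap}
There is a set $S\subset U$ with the following properties.
\begin{enumerate}
\item $(2\delta+1)\sum_{j\in S}r_j\leq w$.
\item Let $W\to Z_S$ be a projective resolution on which all $\Psi_j$ with $j\in S$ are defined, and let $\Psi=\sum_{j\in S}\Psi_j$. Then the irreducible curves $C\subset W$ with $\Psi\cdot C<1$ do not cover a dense open subset of $W$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction of the flag.}
For $0\leq i\leq d$ we construct a set $S_i=\{j_1,\dots,j_i\}\subset U$. For each $L\subset U$ we also construct a normal projective variety $\Sigma_i(L)$ of dimension $d-i$, with a finite map to $Z_L$.

We start with $\Sigma_0(L)=Z_L$. At each step we choose a prime divisor in $\Sigma_i(U)$, and let $\Sigma_{i+1}(L)$ be the normalisation of its image in $\Sigma_i(L)$. Write $\Sigma_i=\Sigma_i(\emptyset)$ and $F_i=\bigcap_{j\in S_i}H_j$, with $F_0=K$. We maintain two conditions:
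\begin{itemize}
\item[(a)] $\Sigma_i\to Z$ is defined over $H_l$ for every $l\in U\setminus S_i$;
\item[(b)] its image lies in no proper closed subset of $Z$ defined over $F_i$.
\end{itemize}

Let $i<d$ and $l\in U\setminus S_i$. The coverings $Z_l$ and $Y$ are defined over $F_i$. By (b), they are \'etale over the generic point of the image of $\Sigma_i$. Following the earlier steps, we see that $\Sigma_i(l)$ is the normalisation of a component of $\Sigma_i\times_ZZ_l$. Call $l$ \emph{active} if the branch divisor of $\Sigma_i(l)\to\Sigma_i$ is not defined over $H_l$.

Suppose that $l$ is not active. By Lemma \ref{descent}(2), $\Sigma_i(l)$ is defined over $H_l$, and so are the components of $\Sigma_i(l)\times_ZY$. The point $y_l$ defines a rational map $Z_l\times_ZY\dashrightarrow A_l^k$. By (b), it restricts to the components that dominate $\Sigma_i$. By Lemma \ref{descent}(1), it is constant on each of them. Hence the induced map $Z_l\dashrightarrow\Sym^kA_l$ is constant on $\Sigma_i(l)$.

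Let $L$ be the set of all inactive indices in $U\setminus S_i$. The map
\[
Z_L\dashrightarrow\prod_{l\in L}\Sym^kA_l
\]
is defined over $F_i$, and its generic fibre has dimension $d-e(L)$. It contracts the image of $\Sigma_i(L)$, so (b) gives $d-i\leq d-e(L)$. By \eqref{dense}, the number of active indices is at least
\begin{equation}\label{active}
\nu(d-i)-|T_0|-i\ \geq\ (\nu-3\delta)(d-i)\ =\ \delta(2\delta+1)(d-i).
\end{equation}

Let $j_{i+1}=l$ be an active index for which $r_l$ is smallest. Choose a component $E_l$ of the ramification divisor of $\Sigma_i(l)\to\Sigma_i$ whose image in $\Sigma_i$ is not defined over $H_l$. Then choose a prime divisor of $\Sigma_i(U)$ over $E_l$.

Condition (a) persists, because $\Sigma_i(l)\to\Sigma_i$ is defined over $H_m$ for $m\notin S_{i+1}$. Condition (b) persists, because the closure over $H_l$ of the image of $E_l$ is all of $\Sigma_i$. This completes the construction. Put $S=S_d$.

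\emph{Step 2: proof of (1).}
Write the numbers $r_j$, for $j\in U$, in decreasing order as $r_{(1)}\geq r_{(2)}\geq\cdots$. Put $q=\delta(2\delta+1)$. By \eqref{active}, $r_{j_{i+1}}\leq r_{(q(d-i))}$. Together with \eqref{weights}, this gives
\[
\sum_{j\in S}r_j\leq\sum_{a=1}^dr_{(qa)}\leq\frac1q\sum_{j\in U}r_j\leq\frac w{2\delta+1}.
\]

\emph{Step 3: a local estimate.}
Let $l=j_{i+1}$ and let $\sigma$ be a general point of $E_l$. We claim that there is a holomorphic function $x$ on $\Sigma_i(l)$ near $\sigma$, vanishing at $\sigma$, such that
\begin{equation}\label{local}
h_l\leq c\,|x|
\end{equation}
at all nearby points over which $Z_l\to Z$ is \'etale.

Let $\mathcal S$ be the normalisation of the components of $\Sigma_i\times_Z\cZ_l$ that dominate $\Sigma_i\times B_l$. It is defined over $H_l$, and $\Sigma_i(l)$ is a component of its fibre over $b_l$. The closure of $E_l$ over $H_l$ is a ramification divisor of $\mathcal S\to\Sigma_i\times B_l$ which dominates $\Sigma_i$, and $\sigma$ is a general point of it. So near $\sigma$ this covering has an equation
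\[
x^e=t-\beta(u),\qquad u\in\Sigma_i,\quad e\geq2,
\]
with $\beta$ holomorphic.

Consider a disc in a leaf, centred at a point close to $\sigma$ where the covering is \'etale. It lifts to $\mathcal S$ with $u$ constant. By the Schwarz lemma on $B_l$, a concentric disc of a fixed radius stays in the above chart. Cauchy's estimate then bounds the derivative $x'$ at the centre. Since $t'=ex^{e-1}x'$, we obtain \eqref{local}.

\emph{Step 4: proof of (2).}
Call an irreducible curve $C\subset W\times_{Z_S}\Sigma_i(S)$ \emph{small} if $\Psi\cdot C<1$ and $C$ is not contracted in $\Sigma_i(S)$. If (2) fails, the images of small curves cover a dense open subset of $\Sigma_0(S)$.

Suppose that they cover a dense open subset of $\Sigma_i(S)$, for some $i<d$. Then they pass through every point of it. Indeed, the Chow variety has countably many components, so a single family of small curves is dominant. Its limit cycles have non-contracted components whose images pass through any given point. These components are small because $\Psi$ is nef.

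Let $l=j_{i+1}$, let $E\subset\Sigma_i(S)$ be the divisor whose normalisation is $\Sigma_{i+1}(S)$, and let $\sigma\in E$ be general. Near $\sigma$, the preimage of the branch locus of $Z_l\to Z$ is exactly $E$. Take a small curve $C$ whose image passes through $\sigma$, and suppose that this image does not lie in $E$.

Then $Z_l\to Z$ is \'etale over the general point of $C$. As $\Psi_l\leq R_l$, the section $s_l$ does not vanish identically on $C$. By Lemma \ref{nef} and \eqref{local}, we have $\|s_l\|\leq c\,|x|$ near a point of the normalisation of $C$ over $\sigma$. So $s_l$ vanishes there to order at least $1$. Since $\Psi_l$ is effective and the other $\Psi_j$ are nef,
\[
\Psi\cdot C\geq\Psi_l\cdot C\geq1,
\]
a contradiction.

Thus the image of $C$ lies in $E$, and $C$ lifts birationally to a small curve over $\Sigma_{i+1}(S)$. By induction, the point $\Sigma_d(S)$ is covered by curves, which is absurd.
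\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S$ as in Proposition \ref{gap} and $W_S$ as in Lemma \ref{gain}. Put $r=\sum_{j\in S}r_j$. Then
\[
-K_{W_S}\cdot\ell\geq2+w-r\geq2+2\delta r .
\]
Let $W\to W_S$ be a birational morphism from a smooth projective variety on which all $\Psi_j$ with $j\in S$ are defined. It is an isomorphism outside a subset of codimension two in $W_S$. A general deformation $\ell'$ of $\ell$ avoids this subset. Viewing $\ell'$ in $W$, we get from Lemma \ref{nef} and \eqref{weights} that
\[
-K_W\cdot\ell'\geq2+2\delta r,\qquad\Psi\cdot\ell'\leq\sum_{j\in S}R_j\cdot\ell\leq r .
\]
The curves $\ell'$ cover a dense open subset of $W$. By Theorem \ref{mm}, through each point of this subset there is a curve $C$ with
\[
\Psi\cdot C\leq\frac{2dr}{2+2\delta r}<1 .
\]
This contradicts Proposition \ref{gap}. Hence $n<N(k)$. The statement for $k=2$ is Theorem \ref{hyp}.
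\end{proof}

\section{Consequences for Prym maps}

\begin{proof}[Proof of Corollary \ref{torelli}]
Among the simple factors of $JX$, choose a minimal collection whose product $A$ satisfies $K(A)=K(JX)$. It is irredundant, and $K(JX)=K(X)$.
\end{proof}

The same argument applies to any collection of factors, for example to the pieces of a Prym variety.

\begin{thm}\label{families}
Let $\mathcal X\to B$ be a family of smooth curves of gonality at most $k$, where $k\geq2$ and $B$ is an irreducible complex variety. Let $P_1,\dots,P_m$ be polarised abelian schemes over $B$ whose fibres are isogeny factors of the Jacobians. For $I\subset\{1,\dots,m\}$, let $\Pr_I$ be the moduli map of $(P_i)_{i\in I}$. Then there is a set $I$ with $|I|<N(k)$ and
\[
\dim\Pr\nolimits_I(B)=\dim\Pr\nolimits_{\{1,\dots,m\}}(B).
\]
For hyperelliptic curves one can take $|I|\leq3$.
\end{thm}

\begin{proof}
Define all the data over a countable algebraically closed field $F_0$, and let $b\in B(\CC)$ be generic over $F_0$. The dimension of $\Pr_I(B)$ is the transcendence degree over $F_0$ of $F_0\cdot K(\prod_{i\in I}P_{i,b})$. If $I$ is minimal with the required property, the $P_{i,b}$ with $i\in I$ are irredundant. So Theorem \ref{main} applies.
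\end{proof}

\begin{rem}\label{lower}
No bound independent of the gonality holds in Corollary \ref{torelli}. Let $m\geq3$. Take the $\ZZ_2^m$-covering $X\to\PP^1$ branched at $2^m-1$ very general points, whose local monodromies are the non-zero elements of the group. Every simple factor of $JX$ lies in the Jacobian of the double covering of $\PP^1$ defined by a character.

Any $m-1$ characters vanish on a common non-zero element, so the corresponding double coverings all miss one branch point. Their moduli have transcendence degree at most $2^m-5$, while $K(X)$ has transcendence degree $2^m-4$. Thus at least $m=\log_2k$ simple factors are needed for $k=2^m$. We do not know the true order of growth.
\end{rem}

\begin{rem}\label{cycles}
Theorem \ref{main} becomes false if the pencil is replaced by a family of rationally equivalent zero-cycles, even in degree $2$. Let $E_i$ be the elliptic curve $y^2=x(x-1)(x-t_i)$, where $t_1,\dots,t_n$ are algebraically independent. Let $P=(P_1,\dots,P_n)$ run over the fibre product of the $E_i$ over the $x$-line, and put $a_i=[P_i]-[0]$.

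The image of this curve in $E_i\times E_j$ is hyperelliptic with involution $-1$ and passes through the origin. So $2\,a_i\times a_j=0$ in the Chow group; relations of this kind are used in \cite{GL}. Expanding the products gives
\[
[P]+[-P]=2[0]\quad\text{in } CH_0(E_1\times\dots\times E_n)
\]
for every $n$. For $n=3$ this curve is the non-isotropic Klein covering. For $n\geq4$ its quotient by $-1$ is no longer rational.
\end{rem}

\begin{thebibliography}{ACG}

\bibitem[AP]{AP} A. Alzati, G. P. Pirola, \emph{Rational orbits on three-symmetric products of abelian varieties}, Trans. Amer. Math. Soc. 337 (1993), 965--980.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem[BP]{BP} F. Bastianelli, N. Picoco, \emph{Covering gonality of symmetric products of curves and Cayley--Bacharach condition on Grassmannians}, arXiv:2208.00990.

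\bibitem[BO]{BO} P. Bor\'owka, A. Ortega, \emph{Klein coverings of genus 2 curves}, arXiv:1904.05962.

\bibitem[BO2]{BO2} P. Bor\'owka, A. Ortega, \emph{Klein coverings over hyperelliptic genus 3 curves}, arXiv:2602.18969.

\bibitem[BS]{BS} P. Bor\'owka, A. Shatsila, \emph{Generic Prym--Torelli theorem for cyclic coverings}, arXiv:2611.40838.

\bibitem[GL]{GL} E. Gazaki, J. Love, \emph{Hyperelliptic curves mapping to abelian varieties and applications to Beilinson's conjecture for zero-cycles}, preprint, 2023.

\bibitem[ILZ]{ILZ} B.-H. Im, M. Larsen, S. Zhan, \emph{Shimura varieties, Kummer varieties, and rational curves}, arXiv:2009.01128.

\bibitem[K]{K} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LR]{LR} H. Lange, S. Recillas, \emph{Abelian varieties with group action}, J. Reine Angew. Math. 575 (2004), 135--155.

\bibitem[Ma]{Ma} O. Martin, \emph{On a conjecture of Voisin on the gonality of very general abelian varieties}, arXiv:1902.01311.

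\bibitem[MM]{MM} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986), 65--69.

\bibitem[NO]{NO} J. C. Naranjo, A. Ortega, \emph{Global Prym--Torelli for double coverings ramified in at least six points}, J. Algebraic Geom. 31 (2022), 387--396.

\bibitem[P]{P} G. P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989), 701--708.

\bibitem[R]{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem[V]{V} C. Voisin, \emph{Chow rings and gonality of general abelian varieties}, Ann. H. Lebesgue 1 (2018), 313--332.

\bibitem[W]{W} S. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. 31 (1990), 417--472.

\end{thebibliography}

\end{document}
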